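# The Product of a Generalized Quaternion or Dihedral Group and a Cyclic Group: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=GC$ be a finite group, where $G$ is generalized quaternion or dihedral, $C$ is cyclic and $G\cap C=1$. Du, Yu and Luo showed that $X$ is an extension of a product of two cyclic groups by $\mathbb Z_2$, $D_8$, $A_4$ or $S_4$, and they classified $X$ when $C$ is core-free. We prove their structure theorem by counting conjugates, treating both types of $G$ together. The proof needs no solvability theorem, no induction and no computer. We then give short proofs of their normality theorem and of the classification, the latter in new parameters.

## 1 Introduction

A factorization $X=GC$ is *exact* if $G\cap C=1$. Small factors restrict $X$ strongly. A product of two abelian groups is metabelian [7], and a product of two finite cyclic groups is supersolvable [2]. By Monakhov [11], a finite product is solvable if each factor has a cyclic subgroup of index at most 2.

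Exact factorizations with $C$ cyclic and core-free encode the skew morphisms of Jajcay and Širáň [9]. For dihedral $G$ they were classified by Hu, Kovács and Kwon [5]. Du, Yu and Luo [4] treated generalized quaternion and dihedral $G$ by group-theoretic methods. Their structure theorem is proved by induction, using Monakhov's theorem, results on Burnside groups, Lucchini's bound [10] and Magma computations. Yu and Zeng [12] recently used a similar computer-assisted induction for products of two dihedral groups. We replace this induction by a direct argument.

Throughout, $C=\langle c\rangle$ has order $m$, and
$$G=\langle a,b\mid a^n=1,\ b^2=z,\ a^b=a^{-1}\rangle,\qquad A=\langle a\rangle,\qquad B=\langle a^2\rangle .$$
Here either $z=1$, and we write $G=D$, or $n$ is even and $z=a^{n/2}$, and we write $G=Q$. Thus $n$ is the order of $a$ in both cases. Let $X=GC$ with $G\cap C=1$. Let $M$ be the largest subgroup with $C\le M\subseteq AC$, and write $S_X$ for the core in $X$ of a subgroup $S$.

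The main result is the structure theorem [4, Theorem 1.1].

**Theorem 1.1.** *One of the rows of the following table holds.*

| Case | $M$ | $M_X$ | $X/M_X$ |
|---|---|---|---|
| 1 | $\langle a\rangle\langle c\rangle$ | $\langle a\rangle\langle c\rangle$ | $\mathbb Z_2$ |
| 2 | $\langle a^2\rangle\langle c\rangle$ | $\langle a^2\rangle\langle c^2\rangle$ | $D_8$ |
| 3 | $\langle a^2\rangle\langle c\rangle$ | $\langle a^2\rangle\langle c^3\rangle$ | $A_4$ |
| 4 | $\langle a^4\rangle\langle c\rangle$ | $\langle a^4\rangle\langle c^3\rangle$ | $S_4$ |
| 5 | $\langle a^3\rangle\langle c\rangle$ | $\langle a^3\rangle\langle c^4\rangle$ | $S_4$ |

The next result is [4, Theorem 1.2].

**Theorem 1.2.** *The centralizer of $\langle c\rangle_X$ contains $\langle a^2,c\rangle$ and has index at most $4$ in $X$. If $C$ is core-free, then $M_X\cap B\lhd M_X$. If in addition $M=AC$, then $B\lhd X$.*

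For the classification, put $x=a^2$ and $h=|B|$. Given a unit $r$ modulo $h$, define $[k]$ for $k\in\mathbb Z$ by $[0]=0$ and $[k+1]=1+r[k]$. So $[k]=1+r+\dots+r^{k-1}$ for $k>0$. Congruences are modulo $h$ unless stated otherwise.

**Theorem 1.3.** *Suppose that $C$ is core-free. For a suitable choice of $b$, the group $X$ lies in a family below bearing the number of its case. Conversely, each group below is an exact product of $G$ and a core-free cyclic group $C$.*

**(1a)** $X=G\rtimes C$, *where $C\le\operatorname{Aut}(G)$ normalizes $A$.*

**(1b)** $n=2h$ *and* $X=\langle G,c\mid c^m=1,\ x^c=x^r,\ c^a=c^tx^s,\ c^b=c^vx^u\rangle$, *where*
$$r^t\equiv r^v\equiv r,\qquad s[k]\equiv u[k]\equiv0\iff m\mid k,$$
$$t^2\equiv1\ (\mathrm{mod}\ m),\qquad s([t]+1)\equiv1-r,\qquad s([tv]-1)+u([t]-1)\equiv0 .$$
*If $z\in B$, then also $v^2\equiv1\pmod m$ and $u([v]-1)\equiv0$. If $z\notin B$, then also $v^2\equiv t\pmod m$ and $u([v]-1)\equiv s+(1-r)\frac{h-1}2$.*

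**(2)** $n=2h$, $z=x^\zeta$ *with $\zeta\in\{0,h/2\}$, and, writing $d=c^2$,*
$$X=\langle G,c\mid d^l=1,\ x^d=x^r,\ d^a=d^tx^s,\ d^b=dx^u,\ a^c=bd^w\rangle .$$
*Here $r=f^2$ for a unit $f$ modulo $h$,*
$$s[w]\equiv1+\zeta,\qquad(1+f)(1+r^w)\equiv0,\qquad t=1-2ws,\qquad u=fsr^w,$$
*and $l$ is the least positive integer with $s[l]\equiv0$.*

**(3)** $X=(J\times V)\rtimes C$, *where $J$ is cyclic of odd order, and $V=\langle i,j\rangle$ is $\mathbb Z_2^2$ for $G=D$ and $Q_8$ for $G=Q$. The group $C$ acts faithfully, $c$ induces an automorphism of order $3$ on $V$, and some $\iota\in C$ with $\iota^2=1$ inverts $J$. Here $A=J\times\langle i\rangle$ and $b=j\iota$.*

**(4)** $X=(J\times H)\rtimes\langle e\rangle$, *where $J$ is cyclic of odd order, $H=S_4$ for $G=D$, and $H$ is the binary octahedral group or $\mathrm{GL}_2(3)$ for $G=Q$. Let $\kappa\in\operatorname{Aut}(H)$ fix $H'$ pointwise and multiply the other elements by $z$, the generator of $Z(H)$.*

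*The group $\langle e\rangle$ has order prime to $3$, acts faithfully, normalizes $J$, and acts on $H$ through $\langle\kappa\rangle$. Some $\iota\in\langle e\rangle$ with $\iota^2=1$ inverts $J$, and acts on $H$ as $\kappa$ if $H=\mathrm{GL}_2(3)$ and trivially otherwise.*

*Here $C=\langle e\rangle\times\langle g\rangle$, $A=J\times\langle\alpha\rangle$ and $b=j\iota$, where $g,\alpha\in H$ have orders $3$ and $|H|/6$, and $j\in O_2(H)\setminus\langle\alpha^2\rangle$.*

**(5)** $3\mid n$ *and* $X=V\rtimes(G\rtimes\langle\sigma\rangle)$, *where $V=\mathbb Z_2^2$ and $G$ acts on $V$ through $G/\langle a^3\rangle\cong\operatorname{Aut}(V)$. The automorphism $\sigma$ of $G$ has odd order and fixes $b$, and $\sigma$ centralizes $V$. Here $C=\langle\nu b\rangle\times\langle\sigma\rangle$ with $\nu\in V$ and $\nu^b\ne\nu$.*

**Remark 1.4.** Theorem 1.3 solves the classification problem of [4, Theorems 1.3 and 1.4], but does not reproduce their side conditions verbatim. Those of the arXiv version, the only one we have compared, need adjustment. For example, item (3) there requires a residue of multiplicative order $m$. This excludes $S_3\times A_4=D_{12}\mathbb Z_6$ and $S_3\times\mathrm{SL}_2(3)=Q_{24}\mathbb Z_6$, which are our family (3) with $|J|=3$.

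**Remark 1.5.** The subgroup $M$ and the division into five cases are due to [4]. Normalizer arguments like those of Section 3 were used by Amberg and Sysak [1] to prove solvability of products. The count that follows them is the classical one for trivial-intersection subgroups. Identity (4.1) is essentially in the proofs of [4, Lemmas 4.1 and 4.3]; our contribution is to apply it to all reflections, one prime at a time. As noted in [4], Theorem 1.2 can also be deduced from results on skew morphisms in [6, 13], which we do not use.

Section 2 contains the preliminaries, and Sections 3–5 prove Theorems 1.1–1.3 in turn.

## 2 Preliminaries

### 2.1 Notation

All groups are finite. We write $g^y=y^{-1}gy$ and $[g,y]=g^{-1}g^y$, and $O_p(X)$ is the largest normal $p$-subgroup of $X$. Elements of $G\setminus A$ are called *reflections*, also when $G=Q$. We allow $n\le2$ and $m=1$, so that our hypotheses pass to the quotients and subgroups used below.

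### 2.2 Elementary facts

**Lemma 2.1.**

1. *A subgroup containing $C$ has the form $KC$ with $K\le G$. A subgroup containing $G$ has the form $GC_1$ with $C_1\le C$.*
2. *The normal closure of $A_1\le A$ in $X$ lies in $\langle A_1,C\rangle$, and that of $C_1\le C$ lies in $\langle C_1,G\rangle$. A subgroup of $C$ normalized by $G$ is normal in $X$.*
3. *$G'=B$, and each reflection $y$ has square $z$ and $G$-class $yB$. So a normal subgroup of $G$ that contains a reflection contains $B$.*

*Proof.* Part (1) is Dedekind's law. Part (2) follows from $X=GC=CG$, $A_1\lhd G$ and $C_1\lhd C$. Part (3) follows from $y^a=ya^2$. ∎

Section 3 uses only this lemma. Section 4 also uses the following.

**Proposition 2.2** ([2, 7]). *A product of two finite cyclic groups is supersolvable and has abelian derived subgroup.*

Section 5 uses three standard facts (see [8]).

- If $g$ acts coprimely on $R$, then $R=[R,g]C_R(g)$ and $[[R,g],g]=[R,g]$. The product is direct if $R$ is abelian.
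- An automorphism $\gamma$ of $S$ that fixes $d\in S$, and whose square is conjugation by $d$, is induced by an element $c$ with $c^2=d$ in a group containing $S$ with index 2.
- The double covers of $S_4$ in which the normal four-group lifts to $Q_8$ are the binary octahedral group and $\mathrm{GL}_2(3)$. Their Sylow 2-subgroups are generalized quaternion and semidihedral, respectively.

## 3 Proof of Theorem 1.1

If two subgroups of $A$ permute with $C$, so does their product. Hence $M=A_0C$, where $A_0$ is the largest subgroup of $A$ permuting with $C$. By Lemma 2.1(2), $A_0\le M_X$, so $M_X=A_0C_0$ with $C_0\le C$.

The group $X/M_X$ is an exact product of $G/A_0$ and $C/C_0$. In it, the image of $C$ is core-free and permutes with no nontrivial subgroup of $A/A_0$. So it suffices to assume that
$$M=C\quad\text{and}\quad M_X=1,$$
and to prove that $(n,m,X)$ is one of
$$(1,1,\mathbb Z_2),\quad(2,2,D_8),\quad(2,3,A_4),\quad(4,3,S_4),\quad(3,4,S_4).$$
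We make this assumption for the rest of the section. In particular, no nontrivial subgroup of $A$ or of $C$ is normal in $X$.

**Lemma 3.1.** *Let $1\ne N\lhd X$. Then $NC$ contains a reflection, $|N|$ is even, and $NB\lhd X$. In particular, $O_p(X)=1$ for odd $p$.*

*Proof.* Write $NC=KC$ with $K\le G$. If $K\le A$, then $N\le M_X=1$. So $K$ contains a reflection $y$, and $|N:N\cap C|=|K|$ is even.

Modulo $N$, the element $y$ lies in $C$ and so commutes with $C$. Its class in $X/N$ is therefore the image of $yB$. The quotients of pairs of elements of this class form $NB/N$, which is thus normal. ∎

**Lemma 3.2.** *If $1\ne L\le A$, then $N_X(L)=G$.*

*Proof.* We may assume that $L$ has prime order $q$. Write $N_X(L)=GC_1$ and suppose that $C_1\ne1$. The normal closure $W$ of $C_1$ lies in $GC_1$, so $W=(W\cap G)C_1$. By Lemma 3.1, $WC\cap G=W\cap G$ contains a reflection. Hence $B\le W$.

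If $q$ is odd, then $L\le B\le W$ and $L\lhd W$, so $L\le O_q(W)\le O_q(X)=1$. Thus $q=2$. Then $W$ centralizes $L$, and so it centralizes the normal closure $U$ of $L$.

We claim that $B\le L$. By Lemma 3.1, $Z(UB)$ is an abelian normal subgroup of $X$, hence a 2-group, and it contains $B$. If $B\ne1$, then $L\le B\le W$, so $U\le W$ and $U$ is elementary abelian. The squares in the abelian normal subgroup $UB$ then form $\langle a^4\rangle$. This subgroup is normal and hence trivial, proving the claim.

Now $UC$ contains $B$ and a reflection, so it has index at most 2 and is normal. It centralizes $C_1$, and therefore centralizes $W$. If $B\ne1$, then $c$ centralizes $B$ and $B\lhd X$. If $B=1$, then $A=L$, so $UC=X$ and $C_1\lhd X$. Both are impossible. ∎

**Lemma 3.3.** *If $P\le C$ has prime order $p$, then $N_A(P)=1$.*

*Proof.* Put $L=N_A(P)$. The normal closure $U$ of $L$ normalizes $P$ by Lemma 2.1(2). If $P\not\le U$, then $[U,P]\le U\cap P=1$. If $P\le U$, then $P\le O_p(U)\le O_p(X)$, so $p=2$ and again $[U,P]=1$. Thus $P$ centralizes $L$, and Lemma 3.2 gives $L=1$. ∎

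*Proof of Theorem 1.1.* If $n=1$, then $C$ has index 2, so $m=1$. If $m=1$, then $M=A$, so $n=1$. Assume that $n,m>1$.

For $P$ as in Lemma 3.3, we have $N_X(P)=KC$ with $K\le G$ and $K\cap A=1$. So $|K|\le2$ and $N_X(P)=N_X(C)$. Put $\varepsilon=|K|$.

A cyclic group has at most one subgroup of each order. It follows that
$$A\cap A^g=1\ \text{ for }g\notin G,\qquad C\cap C^g=1\ \text{ for }g\notin KC .$$
So $A$ fixes 2 of its $2m$ cosets in $X$ and acts freely on the others. Likewise $C$ fixes $\varepsilon$ of its $2n$ cosets and acts freely on the others. Therefore
$$n\mid 2m-2,\qquad m\mid 2n-\varepsilon. \tag{3.1}$$

*Case 1: $\varepsilon=1$.* The $2n$ conjugates of $C$ contain $2n(m-1)$ nonidentity elements. Each is a $G$-conjugate of $C$ and so meets $G$ trivially. Hence the remaining $2n$ elements form $G$, and $G\lhd X$.

Now $A\cap A^c=1$ gives $n^2\le2n$. So $n=2$, and $m=3$ by (3.1). Since $c$ acts nontrivially on $G$, we get $X\cong A_4$.

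*Case 2: $\varepsilon=2$.* Write $2(m-1)=kn$ and $2(n-1)=lm$. Then $kl<4$, so $k=1$ or $l=1$. Both $A$ and $C$ are cyclic, have index 2 in their normalizers, and meet their other conjugates trivially. The next paragraph uses only these symmetric properties.

Suppose that $k=1$. The group $A$ acts on its $m-1=n/2$ other conjugates with stabilizers of order at most 2, and hence exactly 2. So the involution of $A$ lies in the kernel of the action of $X$ on the conjugates of $A$, as do all its $m$ conjugates. The normalizers of two distinct conjugates of $A$ meet in a group of order at most 4. Hence $m\le3$, and $(n,m)=(2,2)$ or $(4,3)$. Symmetrically, $l=1$ gives $(n,m)=(2,2)$ or $(3,4)$.

If $(n,m)=(2,2)$, then $X$ has order 8 and a non-normal subgroup, so $X\cong D_8$. Otherwise $|X|=24$, and $X$ acts on the four conjugates of whichever of $A$, $C$ has order 3. The kernel has order dividing 6 and at most 4, so it has order at most 2 and is central. It therefore lies in $N_X(A)\cap N_X(C)=K$. But $K$ is generated by a reflection, which is not central since $n>2$. So the action is faithful and $X\cong S_4$. ∎

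The proof also shows that $z\in M_X$ in all five cases.

## 4 Proof of Theorem 1.2

In the next two lemmas, $C$ is core-free and $AC$ is a subgroup, necessarily of index 2.

Let $G$ act on the set $C$ by the rule $G\gamma g=G(\gamma\cdot g)$. The kernel of this action is $G_X$. For a prime $p\mid m$, let $P\le C$ have order $p$, and put $K_p=N_G(P)$. This is a proper subgroup of $G$. Let $G_p$ be the set of $g\in G$ such that $\gamma\cdot g$ and $\gamma$ have the same $p$-part for every $\gamma\in C$. Then $G_p$ is a subgroup, and $\bigcap_pG_p=G_X$.

**Lemma 4.1.** *Suppose that $z\in Z(X)$. Then either $G_p=G$, or $K_p=\langle B,y\rangle$ has index $2$ in $G$ for some reflection $y$ and $\langle B,ya\rangle\le G_p$.*

*Proof.* Let $y$ be a reflection and let $\gamma\in C$. Since $\gamma y\notin AC$, we have $\gamma y=y'\gamma'$, where $y'$ is a reflection and $\gamma'=\gamma\cdot y$. Put $\delta=\gamma'^{-1}\gamma$. Then $y\delta=(y')^\gamma$, so $(y\delta)^2=z=y^2$. That is,
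$$\delta^y=\delta^{-1}. \tag{4.1}$$
If $p$ divides the order of $\delta$, then $y$ normalizes $P$. Thus every reflection outside $K_p$ lies in $G_p$.

If $K_p$ contains no reflection, then $G_p=G$. Otherwise take a reflection $y\in K_p$. Then $ya^{\pm1}\notin K_p$, so $\langle B,ya\rangle\le G_p$. If $a^2\notin K_p$, then also $ya^2\in G_p$, and $G_p=G$. If $a^2\in K_p$, then $K_p=\langle B,y\rangle$. ∎

**Lemma 4.2.** *We have $B\lhd X$. Moreover, either $G\lhd X$, or $n$ is even and $BC\lhd X$.*

*Proof.* *Case 1: $z\in Z(X)$.* By Lemma 4.1, $B$ lies in the cyclic normal subgroup $G_X\cap AC=G_X\cap A$. So $B\lhd X$. If $G$ is not normal, then some $G_p\ne G$. In that case $n$ is even, $N_X(P)=K_pC$ has index 2, and $BC=K_pC\cap AC$ is normal.

*Case 2: $z\notin Z(X)$.* If $a^ic^j$ is central in $M=AC$, then so are $a^i$ and $c^j$. Since $z\notin Z(M)$, an involution of $Z(M)$ would be unique and would lie in $C$. It would then be central in $X$. So $|Z(M)|$ is odd, and $O_2(M)=1$ because $M$ is supersolvable.

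The normal subgroup $W=[z,X]=[z,C]$ lies in $M'$. It is therefore abelian of odd order, and it is inverted by $z$. The Frattini argument gives $X=W\rtimes Y$, where $Y=C_X(z)=GC_1$ with $C_1\le C$.

Since $X=YC$, the element $c$ permutes the cosets of $Y$ in one cycle. For each prime $p$ dividing $|W|$, it thus induces an affine map of $W/W^p\cong\mathbb Z_p^k$ that is a single $p^k$-cycle. This forces $k=1$ (compare [3, Lemma 4.1]). Indeed, for $k\ge2$ we have $p^{k-1}\ge k+1$, so every $p$-element $\mu\in\mathrm{GL}_{k+1}(p)$ satisfies $\mu^{p^{k-1}}=1+(\mu-1)^{p^{k-1}}=1$.

Hence $W$ is cyclic and $B=G'$ centralizes it. Case 1 applies to $Y$ and gives $B\lhd Y$. So $B\lhd X$.

Finally, a $p$-cycle in $\mathrm{AGL}_1(p)$ is a translation. Thus $B$ and $C$ centralize $W/W^p$, while $b$ acts on it with order 4. As $|X:BC|=4$, the subgroup $BC$ is the kernel of this action. ∎

*Proof of Theorem 1.2.* The automorphism group of $\langle c\rangle_X$ is abelian. So the centralizer of $\langle c\rangle_X$ contains $G'=B$ as well as $C$, and its index is at most $|G:B|\le4$.

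Suppose that $C$ is core-free, and put $X_1=GM_X=GC_0$. Then $AC_0=AM_X$ is a subgroup, and $C_0$ is core-free in $X_1$ by Lemma 2.1(2). Lemma 4.2 gives $B\lhd X_1$, which yields both remaining assertions. ∎

## 5 Proof of Theorem 1.3

Let $C$ be core-free. Put $T=M_X=A_0C_0$ and $X_1=GC_0$, so that $B\lhd X_1$. We often use the fact that the derived subgroup centralizes every cyclic normal subgroup.

### 5.1 $M=\langle a\rangle\langle c\rangle$

If $G\lhd X$, we have (1a), and the converse is clear. Otherwise, by Lemma 4.2, $n=2h$ and $S=B\rtimes C$ is normal. So the relations in (1b) hold for some $r,s,t,u,v$.

The images of $c$ under $a$ and $b$ must act on $B$ as $c$ does, which says that $r^t\equiv r^v\equiv r$. Then
$$(c^k)^a=c^{kt}x^{s[k]},\qquad(c^k)^b=c^{kv}x^{u[k]} .$$
So $C$ has order $m$ and is core-free exactly when $s[k]\equiv u[k]\equiv0\iff m\mid k$. Further,
$$c^{a^2}=c^{t^2}x^{s([t]+1)},\qquad c^{aba}=c^{t^2v}x^{s[tv]+u[t]-s},\qquad c^{b^2}=c^{v^2}x^{u([v]-1)} .$$
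These must equal $c^x=cx^{1-r}$, $c^b$ and $c^z$, respectively. Here $c^z=c$ if $z\in B$. Otherwise $z=ax^{(h-1)/2}$ and $c^z=c^tx^{s+(1-r)(h-1)/2}$. This gives the remaining conditions.

Conversely, the conditions give $r^m-1=(r-1)[m]\equiv0$, so $S$ exists. By the same formulas, they define an action of $G$ on $S$ in which $a^2$ acts as conjugation by $x$. Identifying the two copies of $B$ in $S\rtimes G$ produces $X$.

### 5.2 $M=\langle a^2\rangle\langle c\rangle$ and $X/M_X\cong D_8$

Here $T=B\langle d\rangle$ and $X_1\lhd X$. Let $l$ be the order of $d$. By Subsection 5.1, $X_1$ has the form (1b) with $(d,l)$ in place of $(c,m)$, and $z\in B$ is central in $X_1$. Choose $b$ so that $a^c=bd^w$, and call this element $a'$.

First we show that $v\equiv1\pmod l$. Apply Lemma 4.1 to $X_1$. If $b\notin G_p$, then $K_p=\langle B,b\rangle$ has index 2 in $G$. Then $K_pC$ is a proper subgroup of $X$ containing $T$, $b$ and $c$. This is impossible, since $b$ and $c$ generate $X/T$. So $b\in G_p$ for every $p\mid l$, that is, $db\in Gd$, as required.

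It follows that
$$x':=x^c=a'^2=d^{2w}x^f,\qquad f=u[w]r^w+\zeta. \tag{5.1}$$
Since $x'\in X_1'$ centralizes $B$, we have $r^{2w}\equiv1$. The equations $(d^a)^c=d^{a'}$ and $(x')^c=x^d$ now read
$$d^{t+2ws}x^{fs}=dx^{ur^w},\qquad d^{2w(1+f)}x^{f^2}=x^r. \tag{5.2}$$
They give the stated values of $t,u,r$, and (5.1) becomes $s[w]\equiv1+\zeta$. Core-freeness gives the value of $l$.

Put $\omega=1+r^w$. Then $\zeta\omega\equiv0$ and $s[2w]=s[w]\omega\equiv\omega$. Hence
$$s[2wk]\equiv k\omega,\qquad\text{and so}\qquad l\mid2wk\iff k\omega\equiv0. \tag{5.3}$$
Thus (5.2) also gives $(1+f)\omega\equiv0$.

Conversely, take parameters as in (2). Then $(r-1)\omega\equiv0$, so $r^{2w}-1=(r-1)\omega[w]\equiv0$ and (5.3) holds. We also obtain
$$sw\omega\equiv s[w]\omega\equiv\omega,\qquad s(r^w-1)\equiv r-1,\qquad s([t]-1)\equiv-s\omega,\qquad l\mid2w(t+1).$$
These give all the conditions of (1b) with $v=1$. So $X_1$ exists, and (5.1) and (5.2) hold with $a'=bd^w$ and $x'=a'^2$.

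By (5.3), $x'^h=1$ and $(x')^d=x'^r$. So $x\mapsto x'$, $d\mapsto d$ defines an endomorphism $\gamma$ of $T$. It fixes $z$, and by (5.2) its square is conjugation by $d$.

Extend $\gamma$ by $a\mapsto a'$ and $a'\mapsto a^d$. The group $X_1$ is defined over $T$ by the actions of $a$ and $a'$, the relations $a^2=x$ and $a'^2=x'$, and $(ab)^2=z$. By (5.2), $\gamma$ carries the action of $a$ on $T$ to that of $a'$. It therefore carries the action of $a'$ to that of $a^d$. The two square relations are clearly preserved. Finally,
$$ab\mapsto b\,a^{d^{1-w}}=y\,d^{2ws(1-w)}\quad\text{for some }y\in baB .$$
The group $B$ centralizes $d^{2w}$, and $(d^{2w})^{ba}=d^{2wt}x^{(1+f)\omega}=d^{-2w}$. So $y$ inverts $d^{2w}$, and the image of $ab$ has square $z$.

Thus $\gamma$ is an automorphism of $X_1$ that fixes $d$ and whose square is conjugation by $d$. Hence $X$ exists. Since $X/T\cong D_8$, the core of $C$ lies in $\langle d\rangle$, and so it is trivial.

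### 5.3 A normal subgroup in Cases 3–5

Let $Y/T$ be the normal four-group of $X/T$, and let $X_2/T\cong A_4$. Put $E=B\cap T$. In Cases 3 and 4, put $a_1=a$ and $a_1=a^2$ respectively, and choose $b\in Y$. Then $E=\langle a_1^2\rangle$, $T=EC_0$ and $Y=\langle a_1,b\rangle T$. In Case 5, $|T:EC_0|\le2$, and $B$ centralizes $E$ and $T/E$.

**Lemma 5.1.** $E\lhd X$.

*Proof.* Suppose not. Work modulo $E_X$, and let $L\le E$ have prime order $p$. Its normalizer is the maximal subgroup $X_1$. So $c$ permutes the conjugates of $L$ in one cycle, of length $k=3,3,4$ in Cases 3, 4, 5.

These conjugates are normal in $T$, and those other than $L$ meet $E$ trivially. They therefore generate an elementary abelian group $U$ that centralizes $E$.

In Case 5, $a^2$ centralizes $L$ and $U/L$, so it acts on $U$ with order dividing $p$. It permutes three conjugates of $L$ cyclically, so $p=3$. Thus $U\le EC_0$ in every case.

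The two factors of an element of $U$ in $EC_0$ commute, so both have order dividing $p$. Hence $U=L\times P$ with $P\le C$ of order $p$. Since $c$ fixes $P$, one of the $p+1$ lines of $U$, we have $k\le p$. This excludes Case 5 and makes $p$ odd.

In Cases 3 and 4, $Y$ fixes all three conjugates of $L$, so it acts on $U$ by scalars. As $C_0$ centralizes $P$ and $a_1$ centralizes $L$, both act trivially. The conjugates of $a_1$ generate $Y$ together with $C_0$, so $Y$ acts trivially. But $b\in Y$ inverts $L$, a contradiction. ∎

**Lemma 5.2.** *There is a normal subgroup $V\cong\mathbb Z_2^2$ or $Q_8$ of $X$ with $[V,T]=1$, $VT=Y$ and $V\cap T=V'$.*

*Proof.* Let $S=C_X(E)\cap C_X(T/E)$. For $\tau\in T$, the map $g\mapsto[\tau,g]$ is a homomorphism $S\to E$. So $S/C_X(T)$ is abelian, and it is cyclic in Cases 3 and 4, where $T/E$ is cyclic.

In Cases 3 and 4 we have $X'\le S$, so $ST/T$ is not cyclic. In Case 5 we have $B\le S\lhd X$, so $ST/T$ is not abelian. Hence the normal subgroup $C_X(T)T/T$ is nontrivial, and it contains $Y/T$.

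Thus $C_Y(T)$ is a central extension of $Z(T)$ by a four-group. Its Sylow 2-subgroup $R$ is normal in $X$. Take a 3-element $g\notin T$, with $g\in B$ in Case 5. It centralizes $R\cap E$ and $(R\cap T)/(R\cap E)$; in Cases 3 and 4 this is because both are cyclic 2-groups. So $C_R(g)=R\cap T$.

Put $V=[R,g]$. Then $R=V(R\cap T)$, and $g$ has no nontrivial fixed points on $V/V'$. Hence $V'=V\cap T$ is central in $V$ and $V/V'\cong\mathbb Z_2^2$, so $|V'|\le2$. Since $g$ acts nontrivially, $V$ is $\mathbb Z_2^2$ or $Q_8$. Finally, $V=[R,X_2]$ is normal in $X$. ∎

### 5.4 $M=\langle a^2\rangle\langle c\rangle$ with $X/M_X\cong A_4$, and $M=\langle a^4\rangle\langle c\rangle$ with $X/M_X\cong S_4$

The group $T/E$ is central in $Y/E$, and $[a_1,b]\in E$. So $Y/E$ is abelian and $V'\le E$. Put $F=VE$. Then $E\le Z(F)$, $Y=F\rtimes C_0$ and $X_2=F\rtimes C$. Write $b\in F\iota$ with $\iota\in C_0$. Then $\iota^2=1$, and $\iota$ inverts $E$.

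We claim that $a_1\in F$. In Case 3, the $C_0$-component of $a_1$ centralizes $E$, $V$ and $C$, so it is central in $X$ and hence trivial. In Case 4, $bF$ has order at most 2 in the cyclic normal subgroup $X_2/F$. So it is central, and $a_1=[b,a]\in F$.

Write $a_1=ia_1^{2k}$ with $i\in V\setminus T$. Then $i^2$, which generates $V'$, is an odd power of the generator $a_1^2$ of $E$. Hence $E=J\times V'$ with $|J|$ odd, and $F=J\times V$.

Multiplying $b$ by an element of $J$, we may assume that $b=j\iota$ with $j\in V\setminus T$. Then $z=j^2$, so $G=D$ exactly when $V=\mathbb Z_2^2$. In Case 3 we now have (3), since the kernel of the action of $C$ on $F$ is central in $X$.

Consider Case 4. Write $A=J\times\langle\alpha\rangle$ and $C=C_3\times\langle e\rangle$, where $C_3$ is the Sylow 3-subgroup of $C$. Note that $\alpha^2\in V$.

Put $C_1=C_{C_0}(J)$. Since $\iota$ inverts $J$, we have $Z(X_2)=V'\times C_1$. The squares in this group form a normal subgroup of $X$ inside $C$. So $|C_1|\le2$, and $C_1=1$ if $J\ne1$. As $X/T\cong S_4$, we have $C_3\le X'F$. Thus $C_3$ centralizes $J$, and $|C_3|=3$.

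Modulo $V$, the element $b$ inverts $J$ and is central modulo $J$. Its centralizer in $X/V$ is therefore a complement to $J$. This complement contains the images of $C$ and $\alpha$. So $\alpha$ normalizes $VC=VC_3\times\langle e\rangle$. Hence it normalizes $VC_3$, which is generated by the 3-elements, and the centre $V'\times\langle e\rangle$.

We have $[e,\alpha]\in V'$. Indeed, if $J\ne1$, this commutator centralizes $J$ while $C_1=1$. If $J=1$, then $\langle e\rangle=C_1$ has order at most 2.

Now $H=VC_3\langle\alpha\rangle$ centralizes $J$ and satisfies $H/V'\cong S_4$. Also $X=(J\times H)\rtimes\langle e\rangle$, where $e$ acts on $H$ as $1$ or $\kappa$. The action of $\langle e\rangle$ is faithful because $C$ is core-free. We have $\alpha^j=\alpha^{-1}z$ if $H=\mathrm{GL}_2(3)$, and $\alpha^j=\alpha^{-1}$ otherwise. So $\alpha^b=\alpha^{-1}$ is precisely the stated condition on $\iota$. This gives (4).

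Conversely, in (3) and (4) the element $b$ inverts $A$ and has square $j^2$. Also $G\cap C=1$ and $|G||C|=|X|$. The group $C$ is core-free, because the actions are faithful and, in (4), $\langle g\rangle$ is not normal.

### 5.5 $M=\langle a^3\rangle\langle c\rangle$ and $X/M_X\cong S_4$

Here $X=VGC_0$, and $c$ maps to a 4-cycle. So we may choose $b$ such that some $c_1\in cC_0$ equals $\nu b$ with $\nu\in V$. Then $c_1^4\in V\cap T=V'\le Z(X)$, so $c_1^4=1$. Thus $C=\langle c_1\rangle\times C_0$, and $|C_0|$ is odd.

Also $c_1^2=\nu'z$ with $\nu'\in V\setminus T$, and $z\in T$ centralizes $V$. Hence $\nu'^2=1$, so $V=\mathbb Z_2^2$ and $X=V\rtimes X_1$. The group $C_0$ centralizes $V$ and $c_1$, and therefore centralizes $b$.

It remains to show that $C_0$ normalizes $A$. Let $B_2$ and $B_{2'}$ be the 2-part and the odd part of $B$, and put $N=B_{2'}C_0$. Then $BC_0=B_2\times N$. Each step of $BC_0\le AC_0\le X_1$ has index at most 2. So $N$ is the set of elements of odd order in $X_1$, and $N\lhd X_1$. Moreover, $C_N(b)=C_0$.

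Let $\alpha$ generate the 2-part of $A$. Then $b^\alpha=b\alpha^2$ acts on $N$ as $b$ does, so $\alpha$ normalizes $C_0$. The subgroup $[C_0,\alpha]\le C_0\cap X_1'$ is centralized by $B$ and $b$, and normalized by $\alpha$. It is therefore normal in $X$, and hence trivial. Thus $C_0$ normalizes $A=B\langle\alpha\rangle$ and $G$. It acts faithfully on $G$, and we have (5).

Conversely, in (5) the automorphism $\sigma$ has odd order, so it acts trivially on $G/\langle a^3\rangle$ and $X$ exists. The element $\nu b$ has order 4 and commutes with $\sigma$. We have $G\cap C=1$, and neither $\langle(\nu b)^2\rangle$ nor a nontrivial subgroup of $\langle\sigma\rangle$ is normal in $X$. This completes the proof of Theorem 1.3. ∎
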